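\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\n}{\nabla}
\newcommand{\II}{\mathrm{II}}
\newcommand{\HSC}{\mathrm{HSC}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Almost positive holomorphic sectional curvature]
{Complete K\"ahler manifolds of almost positive holomorphic sectional curvature
with arbitrary finite fundamental group}
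\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact K\"ahler manifold whose holomorphic sectional curvature is nonnegative, and positive at one point, is simply connected. We show that this fails for complete manifolds. Every finite group is the fundamental group of a Stein manifold with a complete K\"ahler metric whose holomorphic sectional curvature is nonnegative everywhere, and positive outside a real-analytic subset of arbitrarily large codimension. The metrics are K\"ahler quotients of the product of a complex special linear group with a vector space. A variant of the construction gives examples with fundamental group $\Z_2$, positively curved off a real hypersurface, in every complex dimension $n\ge3$. The case of everywhere positive curvature is not decided here.
\end{abstract}
\maketitle

\section{Introduction}

Positivity of the holomorphic sectional curvature strongly restricts a compact K\"ahler manifold. For a unit tangent vector $V$, this curvature is
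\[ \HSC(V)=\mathrm{Sec}(V,JV). \]
We say that it is positive at a point if it is positive on all unit vectors there. It is \emph{quasi-positive} if it is nonnegative everywhere and positive at some point, and \emph{almost positive} if it is positive at all points of a dense open set.

Tsukamoto \cite{ts} proved in 1957, by Synge's method, that a compact K\"ahler manifold with $\HSC>0$ is simply connected. Yau \cite{yau} conjectured that it is projective and rationally connected, and this was established in \cite{hw,ya}. It is now known that quasi-positivity suffices for these conclusions. See \cite{hw,ma} for projective manifolds, and \cite{zz} for compact K\"ahler ones.

Much less is known about complete noncompact manifolds. Their function theory is controlled by the condition $\HSC\ge0$, through Liu's three-circle theorem \cite{liu}. Under the stronger assumption of positive bisectional curvature, the fundamental group is studied in \cite{dps}, and the preprint \cite{oai} shows that the manifold is biholomorphic to $\C^n$. This leaves the question of whether simple connectivity under positive, or quasi-positive, holomorphic sectional curvature requires compactness. We know of no earlier complete example, under either assumption, that is not simply connected.

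Our main result settles the quasi-positive and almost positive cases.

\begin{theorem}\label{main}
Let $\Gamma$ be a finite group and $c$ a positive integer. There is a Stein manifold $M$ with $\pi_1(M)\cong\Gamma$, and a complete K\"ahler metric on $M$, whose holomorphic sectional curvature is nonnegative everywhere, and positive outside a closed real-analytic subset of codimension at least $c$.
\end{theorem}

See subsection~\ref{mfd} for the manifold, Proposition~\ref{zero} for an exact description of the exceptional set, and Proposition~\ref{codim} for its codimension. We stress that this set is not empty. Whether a complete K\"ahler manifold with $\HSC>0$ at \emph{every} point must be simply connected remains open; see Remark~\ref{open}.

The manifolds in Theorem~\ref{main} have large dimension, but this is not needed for simple connectivity to fail.

\begin{theorem}\label{three}
In every complex dimension $n\ge3$ there is a complete K\"ahler manifold with fundamental group $\Z_2$ whose holomorphic sectional curvature is nonnegative everywhere, and positive outside a smooth real hypersurface.
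\end{theorem}

There is no such example for $n=1$, by the Cohn-Vossen inequality. We do not know what happens for $n=2$. If one asks only that $\HSC\ge0$, every finitely generated virtually abelian group occurs (Corollary~\ref{va}).

The closest precedent for these results is Riemannian. Wilking \cite{wi} found metrics of almost positive sectional curvature on compact manifolds, such as $\R P^2\times\R P^3$, which violate the conclusion of Synge's theorem. We follow the general strategy of that work and of \cite{gm}: take a quotient of a nonnegatively curved group, and arrange that at most points no flat plane is horizontal. In the K\"ahler setting, the results quoted above force the examples to be noncompact.

The group we use is $SL(N,\C)$, with the K\"ahler structure it carries as the cotangent bundle of $SU(N)$ \cite{gs,ls,ha}. This structure is formally a K\"ahler quotient of a flat space of paths (cf.\ \cite{dh}), which predicts that $\HSC\ge0$. We give a finite-dimensional proof that also locates the flat planes. It uses the relation, due to Donaldson \cite{do}, between the real Nahm equation and paths in the space of positive hermitian matrices. What is new is the choice of a further quotient that removes nearly all the flat planes while preserving a free action of $\Gamma$, and the estimate on those that remain.

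Section~\ref{general} recalls the curvature of a K\"ahler quotient. Section~\ref{group} treats the metric on $SL(N,\C)$. Theorem~\ref{main} is proved in Section~\ref{finite}, and Theorem~\ref{three} in Section~\ref{related}.

\section{The general framework}\label{general}

\subsection{Conventions}
The K\"ahler form is $\omega=g(J\cdot,\cdot)$. A potential is a function $\Phi$ with $\omega=i\partial\bar\partial\Phi=\frac12dd^c\Phi$, where $d^c\Phi=-d\Phi\circ J$. The velocity of a holomorphic curve $z(t)$, $t\in\C$, is its derivative in $\mathrm{Re}\,t$ at $t=0$. We set $\HSC(V)=\HSC(V/|V|)$ for $V\ne0$.

Let $z$ be a holomorphic curve with velocity $V\neq 0$. Its induced metric is $2(\Phi\circ z)_{t\bar t}\,|dt|^2$. By the Gauss equation, the curvature of this metric at $t=0$ is at most $\HSC(V)$. For any smooth function $f$,
\begin{equation}\label{levi}
\n df(V,V)+\n df(JV,JV)=4(f\circ z)_{t\bar t}(0).
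\end{equation}
On a product of K\"ahler manifolds, a vector $V=(V_1,V_2)$ satisfies
\begin{equation}\label{prod}
|V|^4\,\HSC(V)=|V_1|^4\,\HSC(V_1)+|V_2|^4\,\HSC(V_2),
\end{equation}
where a term with $V_i=0$ is omitted.

\subsection{Curvature of a K\"ahler quotient}
Let a compact Lie group $\HH$, possibly disconnected, act freely by holomorphic isometries on a complete K\"ahler manifold $X$. Let $\mu=(\mu_j)$ be a collection of functions such that the $J\n\mu_j$ are the vector fields generated by a basis of the Lie algebra of $\HH$. Assume that $Z=\mu^{-1}(0)$ is nonempty and $\HH$-invariant.

Then $Z$ is a closed submanifold, with normal bundle spanned by the $\n\mu_j$. A vector $V$ at a point of $Z$ is \emph{horizontal} if
\[ d\mu(V)=d\mu(JV)=0. \]
The quotient $Z/\HH$ is a K\"ahler manifold, and $Z\to Z/\HH$ is a Riemannian submersion which is complex linear on horizontal vectors \cite{hklr}. The quotient is complete because $Z$ is. The following formula is standard (cf.\ \cite[Ch.~VII]{ko}).

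\begin{prop}\label{red}
Let $V$ be a horizontal unit vector and $\II$ the second fundamental form of $Z$. The holomorphic sectional curvature of $Z/\HH$ on the image of $V$ equals
\[ \HSC_X(V)+4\,|\II(V,V)|^2. \]
Moreover, if $z$ is a holomorphic curve in $X$ with velocity $V$, then $\II(V,V)=0$ if and only if $(\mu\circ z)_{t\bar t}(0)=0$.
\end{prop}

\begin{proof}
We have $g(\II(\cdot,\cdot),\n\mu_j)=-\n d\mu_j$ on $TZ$. This Hessian is $J$-invariant, since $\n\mu_j$ is a holomorphic vector field. Hence $\II(JV,JV)=\II(V,V)$ and $\II(V,JV)=0$. Together with \eqref{levi}, this proves the second assertion.

By the Gauss equation, the curvature of $Z$ on the plane spanned by $V$ and $JV$ is $\HSC_X(V)+|\II(V,V)|^2$. Extend $V$ to a horizontal field on $Z$. As $J$ maps the normal space onto the vertical space, the vertical part of $\n_V(JV)=J\n_VV$ is $J\,\II(V,V)$. O'Neill's formula therefore adds $3|\II(V,V)|^2$.
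\end{proof}

\subsection{Invariant potentials}\label{pot}
Suppose that $X$ has an $\HH$-invariant potential $\Phi$. If $JW_j$ is a vector field generated by the action, Cartan's formula gives $\imath_{JW_j}\omega=-\frac12d(W_j\Phi)$. We may thus take
\begin{equation}\label{mom}
\mu_j=\tfrac12\,W_j\Phi.
\end{equation}
With this choice, $d^c\Phi(JW_j)=2\mu_j$ vanishes on $Z$. If $\hat\Phi$ is the function induced by $\Phi$ on $Z/\HH$, it follows that $d^c\Phi|_Z$ is the pull-back of $d^c\hat\Phi$. So $\hat\Phi$ is a potential for the quotient metric. In particular, if $\Phi$ is an exhaustion function, then $Z/\HH$ has a strictly plurisubharmonic exhaustion, and is Stein.

\section{A metric on the special linear group}\label{group}

\subsection{The potential}
For complex matrices write $\langle a,b\rangle=\tr(ab^*)$, and $a^h=(a+a^*)/2$ if $a$ is square. Let $\pp$ be the space of traceless hermitian $N\times N$ matrices. Each $x\in SL(N,\C)$ has a unique polar decomposition
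\[ x=ke^{\xi},\qquad k\in SU(N),\qquad \xi=\xi(x)=\tfrac12\log(x^*x)\in\pp. \]
Set
\[ \phi(x)=|\xi(x)|^2. \]
This is a real-analytic exhaustion function, invariant under left and right multiplication by $SU(N)$. We write tangent vectors at $x$ as $xv$, with $v\in\mathfrak{sl}(N,\C)$.

Let $\mathcal P$ be the space of positive hermitian matrices of determinant one, with the metric $\frac14\tr(\sigma^{-1}d\sigma\,\sigma^{-1}d\sigma)$. It is a Hadamard manifold, and $\phi(x)$ is the squared distance from $I$ to $xx^*$.

Given a smooth map $a:[0,1]\to\mathfrak{sl}(N,\C)$, solve $P'=Pa$, $P(0)=I$, and put $\sigma=PP^*$. Then $\sigma'=P(a+a^*)P^*$, and so
\begin{equation}\label{path}
|\sigma'|=|a^h|,\qquad
\n_{\sigma'}\sigma'=\sigma''-\sigma'\sigma^{-1}\sigma'=P\big((a+a^*)'+[a,a^*]\big)P^*.
\end{equation}
In particular, $\phi(P(1))\le\int_0^1|a^h|^2\,ds$. The next lemma measures the defect in this inequality.

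\begin{lemma}\label{defect}
Let $\sigma_t:[0,1]\to\mathcal P$ be a smooth family of paths, defined for $t\in\C$ near $0$. Suppose that $\n_{\sigma_t'}\sigma_t'=|t|^2A_t$ for a smooth family of vector fields $A_t$ along $\sigma_t$. Set
\[ D(t)=\int_0^1|\sigma_t'|^2\,ds-\mathrm{dist}\big(\sigma_t(0),\sigma_t(1)\big)^2. \]
Then $0\le D(t)\le C|t|^4$ for small $t$. If $A_0\not\equiv0$, then also $D(t)\ge C^{-1}|t|^4$.
\end{lemma}

\begin{proof}
Clearly $D\ge0$. By Gr\"onwall's inequality, $\sigma_t$ is within $O(|t|^2)$, in $C^1$, of the geodesic with the same initial data. Geodesics in $\mathcal P$ depend smoothly on their endpoints, so $\sigma_t$ is also within $O(|t|^2)$ of the geodesic with the same endpoints. The energy is stationary at that geodesic, and hence $D=O(|t|^4)$.

For the lower bound, replace $\sigma_t(s)$ by $\exp\big(\epsilon s(1-s)A_t(s)\big)$. This keeps the endpoints fixed, and changes the energy by
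\[ -2\epsilon|t|^2\int_0^1s(1-s)|A_t|^2\,ds+O(\epsilon^2), \]
uniformly for small $t$. Now take $\epsilon$ to be a small fixed positive multiple of $|t|^2$.
\end{proof}

\subsection{Curvature and completeness}

\begin{prop}\label{SL}
The form $i\partial\bar\partial\phi$ defines a complete K\"ahler metric on $SL(N,\C)$ with $\HSC\ge0$. For $x=ke^\xi$ and $v\ne0$, one has $\HSC(xv)=0$ if and only if
\begin{equation}\label{flat}
[\xi,v]=0\qquad\text{and}\qquad[v,v^*]=0.
\end{equation}
\end{prop}

\begin{proof}
By left invariance we may assume that $x=e^\xi$. The operator $L=[\xi,\cdot\,]$ on $\mathfrak{sl}(N,\C)$ is self-adjoint, so $(\sinh L)/L$ is invertible. For $v\ne0$ set
\[ b(s)=e^{sL}\frac{L}{\sinh L}\,v,\qquad a_t(s)=\xi+t\,b(s),\qquad t\in\C. \]
Let $P_t$ and $\sigma_t$ be the paths associated with $a_t$. Then $z(t)=P_t(1)$ is a holomorphic curve with $z(0)=x$. The matrix $w=P_0^{-1}\partial_tP_t|_{t=0}$ solves $w'+Lw=b$, $w(0)=0$. Thus $w(1)=((\sinh L)/L)\,b(0)=v$, and $z$ has velocity $xv$.

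Since $b'=[\xi,b]$, the terms linear in $t$ and $\bar t$ cancel in
\[ (a_t+a_t^*)'+[a_t,a_t^*]=|t|^2[b,b^*]. \]
By \eqref{path}, Lemma~\ref{defect} applies with $A_t=P_t[b,b^*]P_t^*$, and
\begin{equation}\label{expand}
\phi(z(t))=\int_0^1\big|\xi+(tb)^h\big|^2\,ds-D(t),\qquad 0\le D(t)\le C|t|^4.
\end{equation}
The integral is a quadratic polynomial in $t$ and $\bar t$. Hence $\lambda=2(\phi\circ z)_{t\bar t}$ satisfies
\[ \lambda(0)=\int_0^1|b|^2\,ds>0,\qquad d\lambda(0)=0. \]
So $i\partial\bar\partial\phi$ is a K\"ahler form, and $|xv|^2=\lambda(0)$. Formula \eqref{expand} also gives
\[ |d\phi(xv)|=2\Big|\int_0^1\langle\xi,b^h\rangle\,ds\Big|\le2\sqrt{\phi(x)}\;|xv|. \]
The proper function $\sqrt{1+\phi}$ is therefore Lipschitz, and the metric is complete.

The function $D$ is smooth, and its Taylor series begins with a nonnegative quartic form. Let $\delta$ be the coefficient of $t^2\bar t^2$ in this form, which is its mean value on the unit circle. Then $\delta\ge0$, and by Lemma~\ref{defect}, $\delta>0$ unless $[b,b^*]\equiv0$. As $\lambda_{t\bar t}(0)=-8\delta$, we obtain
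\[ \HSC(xv)\ge-\frac{2}{\lambda}(\log\lambda)_{t\bar t}\Big|_{t=0}=\frac{16\,\delta}{\lambda(0)^2}\ge0. \]

If $\HSC(xv)=0$, then $[b,b^*]\equiv0$, and so $\langle Lb,b\rangle=\tr(\xi[b,b^*])\equiv0$. Differentiating in $s$ gives $|Lb|^2=0$. Thus $b\equiv v$, and \eqref{flat} holds.

Conversely, assume \eqref{flat}. After a unitary conjugation, $\xi$ and $v$ are both diagonal. The diagonal subgroup of $SL(N,\C)$ is totally geodesic, being the fixed set of conjugation by the diagonal subgroup of $SU(N)$. It is flat, as $\phi$ is quadratic in logarithmic coordinates on it. Hence $\HSC(xv)=0$.
\end{proof}

When \eqref{flat} holds, the matrices $\xi$, $v$ and $v^*$ commute, so that
\begin{equation}\label{affine}
\xi(xe^{tv})=\xi(x)+(tv)^h,\qquad t\in\C.
\end{equation}

\section{Arbitrary finite fundamental groups}\label{finite}

\subsection{The manifold}\label{mfd}
Fix a finite group $\Gamma$ and an integer $\ell$ with $\ell|\Gamma|\ge4$. Set
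\[ m=\ell|\Gamma|-1,\qquad N=2m+2. \]
The sum of $2\ell$ copies of the regular representation embeds $\Gamma$ in $SU(N)$. An element of order $r$ has a fixed subspace of dimension $N/r$. Hence
\begin{equation}\label{rank}
\rank(\gamma-I)\ge N/2>m\qquad\text{for all }\gamma\in\Gamma\setminus\{I\}.
\end{equation}

Let $\HH=SU(m)\subset SU(N)$ be the upper left block, and let $\qq\subset\pp$ consist of the traceless hermitian matrices supported in that block. Denote by $\pr$ the orthogonal projection of hermitian matrices onto $\qq$. The orthogonal complement $\qq^\perp$ of $\qq$ in $\pp$ consists of the elements whose upper left block is a multiple of the identity.

Let $Y$ be the space of complex $m\times(m-1)$ matrices. We give
\[ X=SL(N,\C)\times Y \]
the product metric with potential $\Phi=\phi(x)+|y|^2$. It is complete, and $\HSC\ge0$ by Proposition~\ref{SL} and \eqref{prod}. The group $\Gamma\times\HH$ acts on $X$, preserving $\Phi$, by
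\[ (\gamma,h)\cdot(x,y)=(\gamma xh^{-1},hy). \]
This action is free. Indeed, if $(\gamma,h)$ fixes $(ke^\xi,y)$, uniqueness of the polar decomposition gives $\gamma=khk^{-1}$. Then $\rank(\gamma-I)\le m$, so $\gamma=h=I$ by \eqref{rank}.

For $p\in\qq$, let $W_p$ generate the flow $(x,y)\mapsto(xe^{-sp},e^{sp}y)$. The fields $JW_p$ are those generated by $\HH$. From $\phi=\frac14\tr\big((\log x^*x)^2\big)$ one finds
\[ \tfrac12W_p\Phi=\tr(p\,yy^*)-\tr(p\,\xi). \]
Regarding $yy^*$ as an upper left block, the moment map \eqref{mom} is thus
\[ \mu(x,y)=\pr\big(yy^*-\xi(x)\big). \]
Its zero set $Z$ is invariant under $\Gamma\times\HH$, and we define
\[ M=Z/(\Gamma\times\HH). \]

The map $(ke^\xi,y)\mapsto(k,\xi-\pr\xi,y)$ is a diffeomorphism from $Z$ onto the simply connected manifold $SU(N)\times\qq^\perp\times Y$. Since $\HH$ is connected, $\pi_1(M)\cong\Gamma$. Combining this with Proposition~\ref{red} and subsection~\ref{pot}, we have the following.

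\begin{prop}\label{M}
$M$ is a complete K\"ahler manifold with $\HSC\ge0$. It is Stein, and $\pi_1(M)\cong\Gamma$.
\end{prop}

\subsection{Planes of zero curvature}
Define
\[ E=\big\{\xi\in\pp\ \big|\ [\xi,\eta]=0\text{ for some nonzero }\eta\in\qq^\perp\big\}. \]
This is the zero set of an $\HH$-invariant polynomial in $\xi$, namely the determinant of the quadratic form $\eta\mapsto|[\xi,\eta]|^2$ on $\qq^\perp$. The points $(x,y)\in Z$ with $\xi(x)\in E$ therefore project onto a closed real-analytic subset $\Sigma\subset M$.

\begin{prop}\label{zero}
The holomorphic sectional curvature of $M$ is positive exactly at the points outside $\Sigma$.
\end{prop}

\begin{proof}
Let $V=(xv,u)$ be a nonzero horizontal vector at $(x,y)\in Z$, and suppose that the curvature of $M$ vanishes on its image. Then both terms in Proposition~\ref{red} vanish.

The vanishing of the first term shows, by \eqref{prod} and Proposition~\ref{SL}, that $v$ satisfies \eqref{flat}. This includes the possibility $v=0$. Consider the holomorphic curve $z(t)=(xe^{tv},y+tu)$, whose velocity is $V$. By \eqref{affine},
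\begin{equation}\label{muz}
\mu(z(t))=\pr\big((y+tu)(y+tu)^*-\xi-(tv)^h\big),\qquad\xi=\xi(x).
\end{equation}
The vanishing of the second term now reads $\pr(uu^*)=0$. So the $m\times m$ matrix $uu^*$ is a multiple of the identity. Its rank is at most $m-1$, which forces $u=0$, and hence $v\ne0$.

Since $V$ is horizontal, \eqref{muz} gives $(tv)^h\in\qq^\perp$ for all $t$. These matrices commute with $\xi$, and they are not all zero. Thus $\xi\in E$.

Conversely, let $\eta\in\qq^\perp$ be nonzero and commute with $\xi$. For $v=\eta$ and $u=0$, condition \eqref{flat} holds and \eqref{muz} vanishes identically. So $(x\eta,0)$ is horizontal, and both terms in Proposition~\ref{red} vanish on it.
\end{proof}

\subsection{Size of the exceptional set}
All dimensions in this subsection are real. The sets considered are semialgebraic, and we use the basic properties of their dimension \cite{bcr}. Call a complex $m\times N$ matrix with columns $q_1,\dots,q_N$ \emph{degenerate} if the hermitian matrices $q_1q_1^*,\dots,q_Nq_N^*$ are linearly dependent over $\R$.

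\begin{lemma}\label{deg}
The degenerate matrices have codimension at least $m-2$ among all $m\times N$ matrices.
\end{lemma}

\begin{proof}
In a degenerate matrix, some $q_jq_j^*$ lies in the span of the other $N-1=2m+1$ such products. It is therefore enough to prove the following: if $F$ is a space of hermitian $m\times m$ matrices with $\dim F\le2m+1$, then
\[ Q=\{q\in\C^m\ |\ qq^*\in F\} \]
has dimension $d\le m+2$.

We may assume $d>2$. Choose a smooth $d$-dimensional submanifold $Q_0\subset Q$. It contains two points $q$, $q'$ that are linearly independent over $\C$. Differentiating the condition $qq^*\in F$ shows that $F$ contains
\[ F_q=\{qw^*+wq^*\ |\ w\in T_qQ_0\}, \]
and likewise $F_{q'}$. The map $w\mapsto qw^*+wq^*$ on $\C^m$ has kernel $i\R q$, so each of these spaces has dimension at least $d-1$.

An element $B$ of $F_q\cap F_{q'}$, viewed as a hermitian form, restricts to zero on each of the hyperplanes $q^\perp$ and $q'^\perp$. Fix $e\in q^\perp\setminus q'^\perp$ and $e'\in q'^\perp\setminus q^\perp$. These vectors, together with $q^\perp\cap q'^\perp$, span $\C^m$. Thus $B$ is determined by the complex number $B(e,e')$, and $\dim(F_q\cap F_{q'})\le2$. It follows that
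\[ 2m+1\ge\dim F\ge2(d-1)-2, \]
which gives $d\le m+2$.
\end{proof}

\begin{prop}\label{codim}
The set $\Sigma$ has codimension at least $m-2$ in $M$.
\end{prop}

\begin{proof}
For $U\in U(N)$, let $U_0$ be the matrix formed by the first $m$ rows of $U$. Let $\mathcal D\subset U(N)$ be the set on which $U_0$ is degenerate. The map $(S,U)\mapsto SU_0$ is a submersion from $GL(m,\C)\times U(N)$ onto the $m\times N$ matrices of rank $m$. Moreover, $SU_0$ is degenerate if and only if $U_0$ is. By Lemma~\ref{deg},
\[ \dim\mathcal D\le N^2-(m-2). \]

Let $\xi\in E$, and let $\eta\in\qq^\perp$ be nonzero and commute with $\xi$. Diagonalize them simultaneously:
\[ \xi=U\Lambda U^*,\qquad \eta=U\,\mathrm{diag}(\eta_1,\dots,\eta_N)\,U^*. \]
Let $q_j$ be the columns of $U_0$, so that $\sum_jq_jq_j^*=I_m$. The upper left block of $\eta$ is $\sum_j\eta_jq_jq_j^*$, and it equals $\beta I_m$ for some real $\beta$. Hence
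\[ \sum_j(\eta_j-\beta)\,q_jq_j^*=0. \]
The coefficients are not all zero, because $\eta$ is traceless and nonzero. So $U\in\mathcal D$.

Consequently $E$ lies in the image of the map $(U,\Lambda)\mapsto U\Lambda U^*$, where $U\in\mathcal D$ and $\Lambda$ is real, diagonal and traceless. The diagonal torus of $U(N)$ acts freely on $\mathcal D$ on the right, and this map is constant on its $N$-dimensional orbits. Therefore
\begin{equation}\label{dimE}
\dim E\le\dim\mathcal D+(N-1)-N\le\dim\pp-(m-2).
\end{equation}

It remains to pass from $\pp$ to $Z$. We have
\[ \dim Z=\dim SU(N)+\dim\pp+2m(m-1)-(m^2-1)=\dim SU(N)+\dim\pp+(m-1)^2. \]
For fixed $\xi$, the equation $\pr(yy^*)=\pr\xi$ determines $yy^*$ up to adding a multiple of $I_m$. Since the least eigenvalue of $yy^*$ is zero, it determines $yy^*$ completely. The solutions $y$ thus form a single orbit of $U(m-1)$, acting on the right, and this orbit has dimension at most $(m-1)^2$. By \eqref{dimE}, the subset of $Z$ on which $\xi\in E$ has codimension at least $m-2$. This subset is the preimage of $\Sigma$ under the submersion $Z\to M$.
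\end{proof}

Choose $\ell$ so large that $m-2\ge c$. Propositions~\ref{M}, \ref{zero} and \ref{codim} then prove Theorem~\ref{main}.

\begin{remark}\label{open}
At points of $Z$ with $y=0$ we have $\xi\in\qq^\perp\subset E$. So $\Sigma$ is never empty. By Tsukamoto's second variation argument, a closed geodesic that is shortest in a nontrivial free homotopy class cannot have $\HSC>0$ along all its tangent vectors. An example with $\HSC>0$ everywhere, if one exists, must therefore have no shortest loop in any nontrivial class.
\end{remark}

\section{Related metrics}\label{related}

\subsection{A threefold}
We prove Theorem~\ref{three}. Let $X=SL(2,\C)\times\CP^1$, with the product of the metric of Proposition~\ref{SL} and the Fubini--Study metric. Let $\HH$ be the normalizer of the diagonal circle in $SU(2)$. It has two components, and acts freely on $X$ by $h\cdot(x,y)=(xh^{-1},hy)$.

With $p=\mathrm{diag}(1,-1)$, the computation in subsection~\ref{mfd} gives the moment map
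\[ \mu(x,y)=\nu(y)-\tr\big(p\,\xi(x)\big). \]
Here $\nu$ is a nonzero constant multiple of $(|y_1|^2-|y_2|^2)/(|y_1|^2+|y_2|^2)$. The non-identity component of $\HH$ reverses the sign of both terms, so $Z=\mu^{-1}(0)$ is $\HH$-invariant. It is diffeomorphic to $SU(2)\times\R^2\times\CP^1$. Hence $M=Z/\HH$ is a complete K\"ahler threefold with $\HSC\ge0$ and $\pi_1(M)\cong\Z_2$.

Let $(x,y)\in Z$ with $\nu(y)\ne0$, and put $\xi=\xi(x)$. Then $\tr(p\,\xi)\neq0$, and in particular $\xi\ne0$. Suppose that a nonzero horizontal vector $(xv,u)$ projects to a direction of zero curvature. Since $\CP^1$ is positively curved, Proposition~\ref{red} and \eqref{prod} give $u=0$, and $v$ satisfies \eqref{flat}. The centralizer of $\xi$ in $\mathfrak{sl}(2,\C)$ is $\C\xi$, so after multiplying by a complex scalar we may take $v=\xi$. But then \eqref{affine} gives
\[ d\mu(x\xi,0)=-\tr(p\,\xi)\ne0, \]
contradicting horizontality.

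So the curvature of $M$ is positive off the smooth real hypersurface defined by $\nu=0$. For $n>3$, the product $M\times\CP^{n-3}$ has the required properties by \eqref{prod}. This proves Theorem~\ref{three}.

\subsection{Infinite groups}

\begin{cor}\label{va}
Every finitely generated virtually abelian group $G$ is the fundamental group of a complete K\"ahler manifold with $\HSC\ge0$.
\end{cor}

\begin{proof}
Choose a normal subgroup $A\cong\Z^r$ of finite index in $G$, and let $\Gamma=G/A$. Let $A$ act on $\C^r$ by integer translations. The induced action of $G$ on $(\C^r)^{|\Gamma|}$ is by holomorphic isometries, and is properly discontinuous. Its restriction to $A$ is free. Let $\widetilde M$ be the universal cover of the manifold in Proposition~\ref{M}, on which $\Gamma$ acts freely. The diagonal action of $G$ on $(\C^r)^{|\Gamma|}\times\widetilde M$ is then free and properly discontinuous. The quotient has $\HSC\ge0$ by \eqref{prod}.
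\end{proof}

\end{document}
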